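\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gO}{g_{\mathrm O}}
\newcommand{\NO}{N_{\mathrm O}}

\begin{document}

\title{The optimal explicit formula bound for curves over $\F_2$\\ from a moment problem on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best lower bound that Serre's method of explicit formulas can give for the genus of a curve over $\F_q$ with $N$ rational points is half the least mass of a positive measure $\mu$ on the unit circle, invariant under conjugation, with
\[
 \int \zeta^n\,d\mu(\zeta)\le q^{n/2}-(N-1)q^{-n/2},\qquad n\ge1 .
\]
Oesterl\'e found this optimum for $q\ge3$. We find it in the remaining case $q=2$, for every $N\ge4$, together with the unique extremal measure and an optimal trigonometric polynomial. It exceeds Oesterl\'e's bound on an explicit set of integers $N$ of logarithmic density about $0.62$. On this set our polynomial has two missing frequencies, and the measure is carried by a level set of a Blaschke product $z^m(b+az+z^2)/(1+az+bz^2)$. As a consequence, for a positive proportion of all genera $g$, Oesterl\'e's upper bound for the number of points over $\F_2$ is lowered by a constant times $g/(\log g)^3$. The case $N=9\cdot2^k+1$ is worked out as an example.
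\end{abstract}

\noindent Keywords: Curves over finite fields, Oesterl\'e bound, Trigonometric moment problem, Self-inversive polynomials, Blaschke products.

\medskip
\noindent 2020 Mathematics Subject Classification: 11G20, 14G15, 42A70, 42C05.

\section{Introduction}

The largest number $N_q(g)$ of rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$ has been studied intensively since the early 1980s, when Ihara \cite{Ihara}, Drinfeld and Vl\u{a}du\c{t} \cite{DV} and Serre \cite{Serre83} showed that Weil's bound is far from sharp for large $g$. The standard text is Serre's Harvard course of 1985, now published as \cite{Serre}. Later developments are surveyed by van der Geer \cite{vdG} and Howe \cite{Howe}.

By Weil's theorem, a curve of genus $g$ determines a positive measure $\mu$ of mass $2g$ on the unit circle $\mathcal C$, invariant under conjugation, such that the curve has
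\begin{equation}\label{weil}
 q^n+1-q^{n/2}\mu_n,\qquad\text{where}\quad \mu_n=\int_{\mathcal C}\zeta^n\,d\mu(\zeta),
\end{equation}
points over $\F_{q^n}$. If the curve has at least $N=\lambda+1$ points over $\F_q$, then
\begin{equation}\label{adm}
 \mu_n\le\gamma_n:=q^{n/2}-\lambda q^{-n/2},\qquad n\ge1 .
\end{equation}
We call a finite positive measure on $\mathcal C$ \emph{admissible} if it is invariant under conjugation and satisfies (\ref{adm}), and we put
\[
 g^*(N)=\inf\{\mu_0/2:\ \mu\ \text{admissible}\}.
\]
Thus $g\ge g^*(N)$. A \emph{test function} is a trigonometric polynomial $f(e^{it})=f_0+2\sum_{n\ge1}f_n\cos nt$ with $f\ge0$, $f_0>0$ and all $f_n\ge0$. Serre's method of explicit formulas consists in integrating $f$ against $\mu$, which gives
\[
 g\ \ge\ g^*(N)\ \ge\ \Gamma(f):=-\frac1{f_0}\sum_{n\ge1}f_n\gamma_n .
\]
The problem of finding the best $f$, and the value of $g^*(N)$, is the subject of \cite[Chapter VI]{Serre}, where the following theorem of Oesterl\'e is presented.

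\medskip
\noindent{\bf Theorem A.} {\em Let $N>q+1$. Define the integer $m$ by $q^{m/2}<\lambda\le q^{(m+1)/2}$, let $u=(q^{(m+1)/2}-\lambda)/(\lambda\sqrt q-q^{m/2})$, and let $\theta_0\in[\frac\pi{m+1},\frac\pi m)$ solve $\cos\frac{m+1}2\theta_0+u\cos\frac{m-1}2\theta_0=0$. Then
\begin{equation}\label{oest}
 g^*(N)\ \ge\ \gO(N):=\frac{(\lambda-1)\sqrt q\cos\theta_0+q-\lambda}{q+1-2\sqrt q\cos\theta_0},
\end{equation}
and equality holds if $q\ge3$.}

\medskip
The restriction $q\ge3$ is often dropped when this theorem is quoted, but it is needed. It has been known since Oesterl\'e's work (see \cite[Chapter VI]{Serre}) that for $q=2$ his candidate for the extremal measure violates (\ref{adm}) for certain $N$, the first being $51$, $52$ and $53$. To our knowledge, the optimum over $\F_2$ has not been determined since. Hallouin and Perret \cite{HP} recovered Oesterl\'e's bounds from positive semidefinite Toeplitz matrices. The known improvements use further arithmetic or geometric information. Those of Howe and Lauter \cite{HL} concern particular pairs $(q,g)$ and curves close to the Weil bound. Those of Hallouin, Moustrou and Perret \cite{HMP} refine the bounds of orders two and three, and are weaker than (\ref{oest}) when $q$ is fixed and $g$ is large.

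Our aim is to solve the problem for $q=2$. Call $N\ge4$ \emph{exceptional} if $u>0$ and
\begin{equation}\label{exc}
 \frac1{3-2\sqrt2\cos\theta_0}\ >\ \kappa(u):=\frac1{\sqrt2\,u}+\frac3{2(1-u^2)} .
\end{equation}
We show in Theorem \ref{main} that $g^*(N)=\gO(N)$ exactly when $N$ is not exceptional. If $N$ is exceptional and $\rho=2^{m/2}/\lambda$, then the system
\begin{gather}
 (2-\rho)\,b+\sqrt2\,(1-\rho)\,a=2\rho-1,\label{S1}\\
 \cos\tfrac{m+2}2\theta+a\cos\tfrac m2\theta+b\cos\tfrac{m-2}2\theta=0,\label{S2}\\
 \frac{a^2-1-b}{3-2\sqrt2\cos\theta}=\frac a{\sqrt2}+\frac{3b}{2(1-b)}\label{S3}
\end{gather}
has exactly one solution with $0\le b<1$, $1\le a\le1+b$ and $0<\theta<\pi/m$, and $g^*(N)$ is obtained by putting this $\theta$ in place of $\theta_0$ in (\ref{oest}). In Section \ref{further} we prove that nothing more is gained by requiring a nonnegative number of places of every degree. We also obtain the asymptotic size of $g^*(N)-\gO(N)$ and the resulting bound for $N_2(g)$. The gain is of order $N/(\log N)^3$, so it does not affect the Drinfeld--Vl\u{a}du\c{t} constant.

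The strategy of matching a measure with a test function is Oesterl\'e's. The measures and test functions used for exceptional $N$ are new. The proofs do not rely on Theorem A.

\section{Some preliminary observations}\label{prelim}

From now on $q=2$, $r=\sqrt2$ and $N\ge4$. Then
\[
 m\ge3,\qquad \rho=\frac{r^m}\lambda\in[1/r,1),\qquad u=\frac{r\rho-1}{r-\rho}\in[0,1).
\]
For a finite positive measure $\mu$ invariant under conjugation we write $s_n=\gamma_n-\mu_n$, $n\ge1$. Admissibility means that all $s_n\ge0$. Whether or not $\mu$ is admissible, every test function $f$ satisfies
\begin{equation}\label{gap}
 \frac{\mu_0}2-\Gamma(f)=\frac1{f_0}\Big[\frac12\int_{\mathcal C}f\,d\mu+\sum_{n\ge1}f_ns_n\Big].
\end{equation}

\begin{lema}\label{cert}
Let $\mu$ be admissible and let $f$ be a test function that vanishes on the support of $\mu$, with $f_ns_n=0$ for all $n\ge1$. Then $g^*(N)=\mu_0/2=\Gamma(f)$. If, moreover, $f$ has at most $m$ distinct zeros on $\mathcal C$ and $f_1,\dots,f_{m-1}>0$, then $\mu$ is the only admissible measure of mass $2g^*(N)$.
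\end{lema}

\begin{proof}
The right side of (\ref{gap}) is nonnegative for every admissible measure and vanishes for $\mu$. This gives the first claim. It must also vanish for any other admissible measure of the same mass. Under the extra hypotheses, both measures are therefore carried by the zeros of $f$ and have the moments $2g^*(N),\gamma_1,\dots,\gamma_{m-1}$. They coincide because Vandermonde matrices are invertible.
\end{proof}

Consider the triangle $\Omega=\{(a,b):\ 0\le b<1,\ 1\le a\le1+b\}$, and for $(a,b)\in\Omega$ put
\[
 \beta(z)=\frac{b+az+z^2}{1+az+bz^2},\qquad B(z)=z^m\beta(z).
\]
If $a<1+b$, both zeros of $b+az+z^2$ lie in the open unit disc. If $a=1+b$, the factor $1+z$ cancels and $\beta(z)=(b+z)/(1+bz)$. In both cases $B$ is a finite Blaschke product with real coefficients, $B(1)=1$ and $B(1/z)=1/B(z)$. Hence $B(e^{it})=e^{i\varphi(t)}$ with $\varphi$ odd and $\varphi'(t)=|B'(e^{it})|>0$. Explicitly,
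\begin{equation}\label{phase}
 \varphi(t)=mt+2\arctan\frac{(1-b)\sin t}{a+(1+b)\cos t},\qquad 0\le t\le\frac\pi2 .
\end{equation}
For $0<t\le\pi/2$ the argument of the arctangent lies in $(0,\tan(t/2)]$, so $mt<\varphi(t)\le(m+1)t$. The equation $\varphi(\theta)=\pi$ therefore defines a continuous function $\theta$ of $(a,b)\in\Omega$, and
\begin{equation}\label{theta}
 \frac\pi{m+1}\le\theta<\frac\pi m,\qquad 0<K:=\frac1{3-2r\cos\theta}<3+2r<5.83 .
\end{equation}
The solutions of $B(\zeta)=-1$, which we call the \emph{nodes}, are simple, lie on $\mathcal C$ and satisfy $\operatorname{Re}\zeta\le\cos\theta$. They are zeros of the self-inversive polynomial
\begin{equation}\label{M}
 M(z)=(1+az+bz^2)\big(1+B(z)\big)=1+az+bz^2+bz^m+az^{m+1}+z^{m+2}.
\end{equation}
The left side of (\ref{S2}) is $\frac12e^{-i(m+2)\theta/2}M(e^{i\theta})$. Since $\varphi<3\pi$ on $(0,\pi/m)$, our $\theta$ is the only root of (\ref{S2}) in that interval.

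Equation (\ref{S1}) is equivalent to $\beta(1/r)=\rho$, that is, to
\begin{equation}\label{interp}
 B(1/r)=1/\lambda,\qquad B(r)=\lambda .
\end{equation}
It defines $b$ as a decreasing affine function of $a$, with $b=u$ at $a=1+u$ and $b<1$ for all $a\ge0$. So the points of $\Omega$ satisfying (\ref{S1}) form a segment $\Sigma$, parametrized by $1\le a\le1+u$. We call its endpoint $(1+u,u)$ the \emph{Oesterl\'e point}. There the left side of (\ref{S2}) equals $2\cos\frac\theta2\,[\cos\frac{m+1}2\theta+u\cos\frac{m-1}2\theta]$, and hence $\theta=\theta_0$.

\section{Associated measures on the unit circle}\label{measures}

Let $(a,b)\in\Sigma$. With $e_j=r^j-r^{-j}$, put
\[
 W(z)=K+\frac1{1-rz}-\frac1{1-z/r},
\]
whose expansion at the origin is $K+\sum_{j\ge1}e_jz^j$. On the unit circle $W(e^{it})=K-(3-2r\cos t)^{-1}$. Thus $W$ vanishes at $e^{\pm i\theta}$ and is positive at all other nodes, and
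\begin{equation}\label{mu}
 \mu=\mu^{a,b}=N\sum_{B(\zeta)=-1}\frac{W(\zeta)}{|B'(\zeta)|}\,\delta_\zeta
\end{equation}
is a positive measure invariant under conjugation. It is $NW$ times a Clark measure \cite{Clark} of $B$. We read off its moments from a partial fraction decomposition, as is done for para-orthogonal polynomials in \cite{JNT} and \cite[Section 4]{CCRV}.

The rational function $R=NWB/(1+B)$ tends to $NK$ at infinity. Its poles are simple and lie among $1/r$, $r$ and the nodes. By (\ref{interp}), $NB/(1+B)$ equals $1$ at $1/r$ and $\lambda$ at $r$. At a node we have $\zeta B'(\zeta)=-|B'(\zeta)|$, so the residue of $R$ there is $\zeta\,\mu(\{\zeta\})$. Therefore
\[
 R(z)=NK+\frac1{1-rz}-\frac\lambda{1-z/r}-\int_{\mathcal C}\frac{d\mu(\zeta)}{1-\overline\zeta z}
 =(NK+1-\lambda-\mu_0)+\sum_{n\ge1}s_nz^n
\]
near the origin. On the other hand, $R(z)=Nz^mW(z)\beta(z)+O(z^{2m})$. Comparing the two expansions gives the following lemma.

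\begin{lema}\label{moments}
Let $(a,b)\in\Sigma$ and $W(z)\beta(z)=\sum_{j\ge0}h_jz^j$. Then $\mu^{a,b}$ satisfies
\[
 \mu_0=N(K-1)+2,\qquad s_1=\dots=s_{m-1}=0,\qquad s_{m+j}=Nh_j\quad(0\le j<m).
\]
\end{lema}

Note that $\mu_0/2=K[(\lambda-1)r\cos\theta+2-\lambda]$. This is the expression in (\ref{oest}) with $\theta$ in place of $\theta_0$, and it equals $\gO(N)$ at the Oesterl\'e point. From (\ref{theta}) we get
\begin{equation}\label{mass}
 \mu_0<4.83\,\lambda+6.83 ,
\end{equation}
and, using $\theta\ge\pi/(m+1)$, the following upper bounds for small $m$:
\begin{equation}\label{table}
 \begin{array}{c|cccc}
  m&3&4&5&6\\ \hline
  N\le&5&6&9&12\\
  K\le&1&1.41&1.82&2.22\\
  \mu_0\le&2&4.5&9.4&16.7
 \end{array}
\end{equation}

Since $\beta(z)=b+a(1-b)z+(1-b)(1+b-a^2)z^2+\cdots$, $e_1=1/r$ and $e_2=3/2$, we have
\begin{equation}\label{h012}
\begin{gathered}
 h_0=Kb\ge0,\qquad h_1=Ka(1-b)+\frac br>0,\\
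 h_2=K(1-b)(1+b-a^2)+\frac{a(1-b)}r+\frac{3b}2 .
\end{gathered}
\end{equation}
The later coefficients obey the three term recurrence
\begin{equation}\label{rec}
 h_j+ah_{j-1}+bh_{j-2}=e_{j-2}+ae_{j-1}+be_j,\qquad j\ge3 .
\end{equation}
Equation (\ref{S3}) says that $h_2=0$. At the Oesterl\'e point $h_2=1/r$ if $u=0$, and
\begin{equation}\label{h2O}
 h_2=u(1-u^2)\big(\kappa(u)-K\big)\quad\text{if }u>0 .
\end{equation}
So $N$ is exceptional exactly when $h_2<0$ at the Oesterl\'e point. The next lemma shows that, at the points we need, the constraint of index $m+2$ is the only one that can fail.

\begin{lema}\label{feas}
The measure $\mu^{a,b}$ is admissible in each of the following cases:
\begin{itemize}
\item[\rm(i)] $(a,b)$ is the Oesterl\'e point and $h_2\ge0$;
\item[\rm(ii)] $(a,b)\in\Sigma$ and $h_2=0$.
\end{itemize}
\end{lema}

\begin{proof}
Lemma \ref{moments} and (\ref{h012}) give $s_n\ge0$ for $n\le m+2$. Also $s_n\ge\gamma_n-\mu_0$, and $\gamma_n$ increases with $n$. For $m=3,4,5$ the number $\gamma_{m+2}\ge r^{m+2}-1/r$ exceeds $4.9$, $7.2$, $10.6$, respectively, and (\ref{table}) finishes the proof. If $m\ge6$, then $\lambda\ge9$, and by (\ref{mass})
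\[
 \gamma_{m+6}=8\rho\lambda-\frac1{8\rho}>5.65\,\lambda-0.18>\mu_0 .
\]
It thus remains to show that $h_3,h_4,h_5\ge0$.

In case (i) we have $\beta(z)=(u+z)/(1+uz)$, so $h_j+uh_{j-1}=e_{j-1}+ue_j$ for $j\ge2$. If $j\ge1$ and $h_j\ge0$, then $h_{j+1}\le e_j+e_{j+1}$, and hence
\[
 h_{j+2}\ge e_{j+1}+u(e_{j+2}-e_j-e_{j+1})\ge(1-u)e_{j+1}>0 .
\]
As $h_1,h_2\ge0$, all $h_j$ are nonnegative.

In case (ii) we use $2.4<e_3<2.5$, $e_4=3.75$, $e_5>5.4$ and the inequality
\begin{equation}\label{ab}
 a^2-1-b\le a^2-a\le ab,
\end{equation}
valid on $\Omega$. By (\ref{h012}) and (\ref{rec}),
\[
 h_3=\frac{1-b^2}r+\frac{3a}2-Kab(1-b)+be_3 .
\]
Since $Kb(1-b)\le K/4<3/2$, we obtain $h_3>be_3\ge0$. From $h_2=0$ and (\ref{ab}) we get $Kab(1-b)\ge3b/2$, and so
\[
 h_3\le\frac1r+\frac{3(a-b)}2+be_3<(1+b)e_3 .
\]
As $ae_3<5$, it follows that
\[
 h_4=e_2+ae_3+be_4-ah_3>1.5+b(e_4-ae_3)\ge1.5-1.25\,b>0 .
\]
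Finally, eliminating $h_4$ from (\ref{rec}) with $j=5$ and using $a^2>b$ and $h_3>be_3$,
\begin{align*}
 h_5&=(1-a^2)e_3+a(1-b)e_4+be_5-ae_2+(a^2-b)h_3\\
 &>(1-b)(1+b-a^2)e_3+a(1-b)e_4+be_5-ae_2 .
\end{align*}
By (\ref{ab}) and $e_5>2.7a$, this gives
\[
 h_5/a>(1-b)(3.75-2.5\,b)+2.7\,b-1.5=2.5\,b^2-3.55\,b+2.25>0 .\qedhere
\]
\end{proof}

\section{Test functions and the optimal bound}\label{dual}

Let $(a,b)\in\Sigma$ and $w=2\cos\theta$, so that $w>0$. The polynomial (\ref{M}) vanishes at $e^{\pm i\theta}$. Hence
\[
 P(z)=\frac{M(z)}{1-wz+z^2}=\sum_{j=0}^mp_jz^j
\]
is a polynomial with $p_j=p_{m-j}$, and it vanishes on the support of $\mu^{a,b}$. Comparing coefficients,
\begin{equation}\label{prec}
 p_0=1,\quad p_1=w+a,\quad p_2=wp_1-(1-b),\quad p_{j+1}=wp_j-p_{j-1}\ \ (2\le j\le m-2).
\end{equation}
The recurrence and the symmetry give
\begin{equation}\label{pj}
 p_j=p_1\,\frac{\cos\big((j-m/2)\theta\big)}{\cos\big((1-m/2)\theta\big)},\qquad 1\le j\le m-1 .
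\end{equation}
Because $\theta<\pi/m$, all $p_j$ are positive. Then (\ref{prec}) also yields
\begin{equation}\label{pgrow}
 p_{j+1}\le wp_j,\qquad 1\le j\le m-2 .
\end{equation}

To apply Lemma \ref{cert} when $h_2=0$, we need a multiple of $|P|^2$ in which the frequencies $m$ and $m+1$ do not occur. Put $d=ap_1-b$. Since $a^2\ge1>b$, we have $d>aw>0$.

\begin{lema}\label{test}
For $(a,b)\in\Sigma$, the function
\begin{equation}\label{f}
 f(e^{it})=f^{a,b}(e^{it})=|P(e^{it})|^2\,\big[(2\cos t-p_1)^2+2d\,\big]
\end{equation}
is a test function of degree $m+2$, with
\[
 f_0,f_1,\dots,f_{m-1}>0,\qquad f_m=f_{m+1}=0,\qquad f_{m+2}=1 .
\]
With $\mu=\mu^{a,b}$, it satisfies
\begin{equation}\label{value}
 \Gamma(f)=\frac{\mu_0}2-\frac{Nh_2}{f_0}.
\end{equation}
\end{lema}

\begin{proof}
Clearly $f\ge0$. We have
\begin{equation}\label{H}
 (1-p_1z+z^2)P(z)=M(z)-azP(z)=1+z^{m+2}-z^2H(z),
\end{equation}
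where $H(z)=\sum_{j=0}^{m-2}H_jz^j$ has the coefficients $H_0=H_{m-2}=d$ and $H_j=ap_{j+1}$ for $0<j<m-2$. In particular $H_j=H_{m-2-j}$ and $0<H_j\le ap_{j+1}$. On $\mathcal C$ we have $|P|^2=z^{-m}P^2$, and so
\[
 z^{m+2}f(z)=(1+z^{m+2}-z^2H)^2+2dz^2P^2=(1+z^{m+2})^2+z^4H^2+2z^2J,
\]
where $J=dP^2-(1+z^{m+2})H=\sum_jJ_jz^j$. Here $J_0=d-H_0=0$. For $1\le j\le m$ the coefficient of $z^j$ in $P^2$ is at least $2p_j$. Hence $J_{m-1},J_m>0$, and by (\ref{pgrow})
\[
 J_j\ge2dp_j-ap_{j+1}\ge(2d-aw)p_j>0,\qquad 1\le j\le m-2 .
\]
Now $f_n$ is the coefficient of $z^{m+2-n}$ in $z^{m+2}f(z)$. Therefore $f_{m+2}=1$, $f_{m+1}=f_m=0$, and $f_n\ge2J_{m-n}>0$ for $0\le n\le m-1$.

In (\ref{gap}) the integral vanishes, and by Lemma \ref{moments} the sum reduces to $f_{m+2}s_{m+2}=Nh_2$. This proves (\ref{value}).
\end{proof}

\begin{theo}\label{main}
Let $q=2$ and $N\ge4$. There is exactly one admissible measure of mass $2g^*(N)$, and $g^*(N)$ is the maximum of $\Gamma(f)$ over all test functions.
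\begin{itemize}
\item[\rm(i)] If $N$ is not exceptional, then $g^*(N)=\gO(N)$ and the extremal measure is $\mu^{1+u,u}$.
\item[\rm(ii)] If $N$ is exceptional, then the system {\rm(\ref{S1})--(\ref{S3})} has exactly one solution with $(a,b)\in\Omega$ and $0<\theta<\pi/m$, and
\[
 g^*(N)=\frac{(\lambda-1)\sqrt2\cos\theta+2-\lambda}{3-2\sqrt2\cos\theta}\ >\ \gO(N).
\]
The extremal measure is $\mu^{a,b}$, and $f^{a,b}$ is an optimal test function.
\end{itemize}
\end{theo}

\begin{proof}
(i) The measure $\mu^{1+u,u}$ has mass $2\gO(N)$ and is admissible by Lemma \ref{feas}. We pair it with Oesterl\'e's test function $|Q|^2$, where
\[
 Q(z)=\frac{(1+uz)(1+B(z))}{1-wz+z^2}=\frac{1+uz+uz^m+z^{m+1}}{1-wz+z^2}.
\]
This polynomial has degree $m-1$ and vanishes on the support of the measure. As for (\ref{pj}), its coefficient of $z^j$ is $\cos((j-\frac{m-1}2)\theta_0)/\cos(\frac{m-1}2\theta_0)>0$ for $0\le j\le m-1$. So $|Q|^2$ is a test function of degree $m-1$ with positive coefficients. Since $s_1=\dots=s_{m-1}=0$, both parts of Lemma \ref{cert} apply.

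(ii) By Sections \ref{prelim} and \ref{measures}, the solutions of the system correspond to the zeros of the continuous function $h_2$ on $\Sigma$. This function is negative at $a=1+u$. By (\ref{h012}) it is positive at $a=1$. So it has a zero $(a,b)$. For any such zero, $\mu^{a,b}$ is admissible by Lemma \ref{feas}. By Lemmas \ref{moments} and \ref{test}, the pair $\mu^{a,b}$, $f^{a,b}$ satisfies all hypotheses of Lemma \ref{cert}, because the zeros of $f^{a,b}$ on $\mathcal C$ are those of $P$. This gives the value of $g^*(N)$ and the uniqueness of the extremal measure.

That measure determines $K$, $b$ and $a$ in turn, through $\mu_0$, $s_m=Nh_0$ and $s_{m+1}=Nh_1$. Hence the zero is unique. Finally, (\ref{value}) at the Oesterl\'e point gives
\begin{equation}\label{gain}
 g^*(N)\ \ge\ \Gamma(f^{1+u,u})=\gO(N)+\frac{N|h_2|}{f_0}\ >\ \gO(N),
\end{equation}
where $h_2$ and $f_0$ are taken at that point.
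\end{proof}

\section{Further properties of the optimal bound}\label{further}

A curve satisfies more linear inequalities than (\ref{adm}), since it has a nonnegative number of places of each degree. In view of (\ref{weil}), we attach to a measure $\mu$ the real numbers $A_k$ defined by
\[
 \sum_{k\mid n}kA_k=2^n+1-r^n\mu_n=N+r^ns_n,\qquad n\ge1 .
\]
The conditions $A_1\ge N$ and $A_k\ge0$, $k\ge2$, imply (\ref{adm}). They do not lead to a better bound.

\begin{theo}\label{places}
The extremal measure of Theorem \ref{main} has $A_1=N$, $A_2=\dots=A_{m-1}=0$ and $A_n\ge0$ for all $n$. Hence $2g^*(N)$ is also the least mass of a positive measure on $\mathcal C$, invariant under conjugation, with $A_1\ge N$ and all $A_n\ge0$.
\end{theo}

\begin{proof}
We have $A_1=N$ because $s_1=0$. For $n\ge2$, M\"obius inversion gives
\[
 |nA_n-r^ns_n|\le\sum_{k\mid n,\ k<n}r^ks_k .
\]
If $n<2m$, the right side vanishes and $nA_n=r^ns_n$, which settles these $n$. Let $n\ge2m$ and $x=r^n$, so that $x\ge2^m\ge\lambda$. Since $r^ks_k=2^k-\lambda-r^k\mu_k$ and $|\mu_k|\le\mu_0$,
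\[
 nA_n\ge x^2-x-\mu_0x-\sum_{1\le k\le n/2}(2^k+\mu_0r^k)\ge x\Big[x-3-\mu_0\Big(1+\frac{3.5}{\sqrt x}\Big)\Big].
\]
The bracket increases with $x$, so it suffices to show that it is positive at $x=2^m$. For $m\le6$ this follows from (\ref{table}). For $m\ge7$ put $y=r^m>11$. By (\ref{mass}) we have $\mu_0<7(y+1)$, and the bracket exceeds $y^2-3-7(y+5)>0$.
\end{proof}

We now let $N\to\infty$. All error terms below are uniform in $\rho$ and in $(a,b)\in\Sigma$. By (\ref{phase}), $\varphi(t)=(m+\tau)t+O(t^3)$, where on $\Sigma$
\[
 \tau=\frac{2(1-b)}{1+a+b}=\frac{2(1-\rho)(3+ra)}{1+\rho+\big(2-r+(r-1)\rho\big)a}=:\tau_\rho(a).
\]
The derivative of the last fraction has numerator $-2(1-\rho)(2-\rho)(3-2r)$. So $\tau_\rho$ is strictly decreasing, with uniformly bounded derivative. We have $\theta=\pi/(m+\tau)+O(m^{-4})$ and, with $K_\infty=3+2r$,
\[
 K=K_\infty-rK_\infty^2\theta^2+O(\theta^4).
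\]
Lemma \ref{moments} then gives
\begin{equation}\label{expand}
 \frac{\mu_0}2=N\Big[1+\sqrt2-\frac c{2m^2}+\frac{c\,\tau_\rho(a)}{m^3}+O(m^{-4})\Big],\qquad c=(24+17\sqrt2)\pi^2 .
\end{equation}

It remains to locate the value $a^*$ of $a$ that belongs to the extremal measure. On $\Sigma$,
\[
 \frac{h_2}{1-b}=\psi(a)+O(m^{-2}),\qquad \psi(a)=K_\infty(1+b-a^2)+\frac ar+\frac{3b}{2(1-b)} .
\]
Here $\psi(1)>0$ and, as $b$ decreases with $a$, $\psi'(a)\le-2K_\infty+1/r<-10$. Let $\alpha(\rho)$ be the zero of $\psi$ in $(1,1+u)$ if $\psi(1+u)<0$, and let $\alpha(\rho)=1+u$ otherwise. This is a continuous function of $\rho\in[1/r,1)$.

If $a^*>\alpha(\rho)$, then $\psi(\alpha(\rho))=0$ while $h_2\ge0$ at $a^*$. If $a^*<\alpha(\rho)$, then $\psi(\alpha(\rho))\ge0$ while $h_2=0$ at $a^*$. In both cases $\psi'<-10$ forces $a^*=\alpha(\rho)+O(m^{-2})$.

As in (\ref{h2O}), $\psi(1+u)<0$ exactly when $u>0$ and $\kappa(u)<K_\infty$. The function $\kappa$ is strictly convex on $(0,1)$, tends to infinity at both ends, and has $\kappa(1/2)<K_\infty$. So this condition reads $u_1<u<u_2$, where $u_1\approx0.165$ and $u_2\approx0.836$ are the two solutions of $\kappa(u)=3+2\sqrt2$ in $(0,1)$. In terms of $\rho=(ru+1)/(r+u)$ it reads $\rho_1<\rho<\rho_2$, with $\rho_1\approx0.781$ and $\rho_2\approx0.970$.

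Since $K<K_\infty$, every exceptional $N$ has $\rho\in(\rho_1,\rho_2)$. Since $K\to K_\infty$, every large $N$ with $\rho$ in a fixed compact subset of this interval is exceptional. Using (\ref{expand}) at $a=a^*$ and at $a=1+u$, we arrive at the following result.

\begin{theo}\label{asym}
As $N\to\infty$,
\[
 g^*(N)=N\Big[1+\sqrt2-\frac c{2m^2}+\frac{c\,\tau_\rho(\alpha(\rho))}{m^3}+O(m^{-4})\Big]
\]
and
\[
 g^*(N)-\gO(N)=\big(\Lambda(\rho)+O(m^{-1})\big)\frac N{m^3},\qquad \Lambda(\rho)=c\,\big[\tau_\rho(\alpha(\rho))-\tau_\rho(1+u)\big].
\]
The function $\Lambda$ is continuous, positive on $(\rho_1,\rho_2)$ and zero elsewhere. The exceptional integers have logarithmic density $2\log_2(\rho_2/\rho_1)\approx0.62$.
\end{theo}

Oesterl\'e's upper bound for $N_2(g)$ is $\NO(g)=\max\{N:\gO(N)\le g\}$. Theorem \ref{asym} lowers it on a set of genera of positive lower density.

\begin{coro}
Let $I$ be a compact subinterval of $(\rho_1,\rho_2)$. There is $\eta>0$ such that
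\[
 N_2(g)\le\NO(g)-\eta\,\frac g{(\log g)^3}
\]
for all sufficiently large $g$ for which $(1+\sqrt2)\,2^{k/2}/g\in I$ for some integer $k$.
\end{coro}

\begin{proof}
Put $N=\NO(g)+1$. Then $g<\gO(N)$, and $g\sim(1+r)N$ by (\ref{expand}). Choose a compact interval $I'\subset(\rho_1,\rho_2)$ containing $I$ in its interior, and $\varepsilon>0$ with $(1+r)\varepsilon<\min_{I'}\Lambda$. Let $N'=N-\lfloor\varepsilon N/k^3\rfloor$. For large $g$, both $N$ and $N'$ have $m=k$, and their values of $\rho$ lie in $I'$ and differ by $o(1)$. By (\ref{expand}) and Theorem \ref{asym},
\[
 g^*(N')-\gO(N)=\big(\Lambda(\rho)-(1+r)\varepsilon+o(1)\big)\frac N{k^3}>0 .
\]
Thus $g<g^*(N')$, and no curve of genus $g$ has $N'$ or more points. So $N_2(g)\le\NO(g)-\lfloor\varepsilon N/k^3\rfloor$, and the claim follows from $k\sim2\log_2g$.
\end{proof}

\section{An example}

Take $N=9\cdot2^k+1$ with $k\ge3$. Then
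\[
 m=2k+6,\qquad \rho=\frac89,\qquad u=\frac{72-17\sqrt2}{98}=0.48937\ldots,\qquad \kappa(u)=3.417\ldots,
\]
and $\Sigma$ lies on the line $10b+\sqrt2\,a=7$. Since $\theta_0<\pi/12$, the left side of (\ref{exc}) exceeds $3.7$. So all these $N$ are exceptional.

For the first of them, $N=73$, solving (\ref{S1})--(\ref{S3}) numerically gives $a\approx1.4655$ and $b\approx0.4927$, with
\[
 \gO(73)\approx103.4556,\qquad g^*(73)\approx103.4567 .
\]
At this size the gain does not change the integer bound $g\ge104$. It grows with $k$ as in Theorem \ref{asym}, where now $\alpha(8/9)\approx1.390$ and $\Lambda(8/9)\approx0.19$.

An explicit estimate follows from (\ref{gain}). Let $m\ge60$, and take all quantities at the Oesterl\'e point. By (\ref{f}), (\ref{H}) and Parseval's identity,
\[
 f_0=2+\sum_{j=0}^{m-2}H_j^2+2d\sum_{j=0}^mp_j^2\le(a^2+2d)\sum_{j=0}^mp_j^2 .
\]
From (\ref{theta}) we have $\cos((1-m/2)\theta)>\sin(\pi/m)$ and
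\[
 \sum_{j=1}^{m-1}\cos^2\big((j-m/2)\theta\big)=\frac{m-1}2+\frac{\sin(m-1)\theta}{2\sin\theta}\le\frac{m+1}2 .
\]
Since $p_1<3+u$, formula (\ref{pj}) gives
\[
 \sum_{j=0}^mp_j^2\le2+\frac{(3+u)^2(m+1)}{2\sin^2(\pi/m)}<0.63\,m^3 .
\]
Also $a^2+2d<11.64$, so $f_0<7.4\,m^3$. On the other hand, $\theta_0<\pi/60$ gives $K>5.69$, and then $|h_2|>0.84$ by (\ref{h2O}). Hence
\[
 g^*(N)>\gO(N)+0.11\,\frac N{m^3},\qquad N=9\cdot2^k+1,\quad k\ge27 .
\]
For instance, the genus of a curve over $\F_2$ with at least $9\cdot2^{27}+1$ rational points exceeds Oesterl\'e's bound $\gO(9\cdot2^{27}+1)$ by more than $600$.

\begin{thebibliography}{99}

\bibitem{CCRV} K. Castillo, M.S. Costa, A. Sri Ranga and D.O. Veronese, A Favard type theorem for orthogonal polynomials on the unit circle from a three term recurrence formula, \emph{J. Approx. Theory} 184 (2014), 146--162.

\bibitem{Clark} D.N. Clark, One dimensional perturbations of restricted shifts, \emph{J. Analyse Math.} 25 (1972), 169--191.

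\bibitem{DV} V.G. Drinfeld and S.G. Vl\u{a}du\c{t}, Number of points of an algebraic curve, \emph{Funct. Anal. Appl.} 17 (1983), 53--54.

\bibitem{vdG} G. van der Geer, Counting curves over finite fields, \emph{Finite Fields Appl.} 32 (2015), 207--232.

\bibitem{HMP} E. Hallouin, P. Moustrou and M. Perret, Refinements on higher order Weil--Oesterl\'e bounds via a Serre type argument, arXiv:2506.05212.

\bibitem{HP} E. Hallouin and M. Perret, A unified viewpoint for upper bounds for the number of points of curves over finite fields via Euclidean geometry and semi-definite symmetric Toeplitz matrices, \emph{Trans. Amer. Math. Soc.} 372 (2019), 5409--5451.

\bibitem{Howe} E.W. Howe, Deducing information about curves over finite fields from their Weil polynomials, arXiv:2110.04221.

\bibitem{HL} E.W. Howe and K.E. Lauter, Improved upper bounds for the number of points on curves over finite fields, \emph{Ann. Inst. Fourier} 53 (2003), 1677--1737.

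\bibitem{Ihara} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981), 721--724.

\bibitem{JNT} W.B. Jones, O. Nj\aa stad and W.J. Thron, Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle, \emph{Bull. London Math. Soc.} 21 (1989), 113--152.

\bibitem{Serre83} J-P. Serre, Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 296 (1983), 397--402.

\bibitem{Serre} J-P. Serre, \emph{Rational Points on Curves over Finite Fields}, with contributions by E. Howe, J. Oesterl\'e and C. Ritzenthaler, Documents Math\'ematiques 18, Soc. Math. France, Paris, 2020.

\end{thebibliography}

\end{document}
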